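\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\len}{\operatorname{len}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Neighborly Delaunay Triangulations of Small Spread}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A finite point set in $\R^3$ is neighborly if every pair of its points is
joined by a Delaunay edge. Erickson conjectured that the minimum spread of a
neighborly set of $n$ points is $n/\pi-o(n)$, the value obtained from one turn
of a very flat helix. We disprove this conjecture by constructing neighborly
sets of spread at most $n/\Lambda+O(1)$, where
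$\Lambda=\pi\bigl(1+\tfrac{2}{3\sqrt3}\bigr)>4.35$. The points lie close to a
circle and to a circular arc that rises above its interior, and they arise from
two skew lines by an inversion. We also show that the conjecture fails for point
sets that are arbitrarily flat.
\end{abstract}

\section{Introduction}

The Delaunay triangulation of $n$ points in $\R^3$ can have quadratically many
simplices, although much smaller sizes are typical in applications. This gap has
motivated bounds in terms of geometric parameters of the input. A basic
parameter of this kind is the \emph{spread}, the ratio between the largest and
the smallest distance of two distinct input points. Erickson proved that a set
of spread $\Delta$ has a Delaunay triangulation of size
$O(\Delta^3)$~\cite{e-dense}. Hence the worst case can only occur when the
spread is large, and one may ask how large it has to be.

\paragraph{Neighborly point sets.}
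Let $P\subset\R^3$ be finite. Two points of $P$ form a \emph{Delaunay edge} if
some sphere passes through both and has all other points of $P$ strictly
outside. We call $P$ \emph{neighborly} if all pairs form Delaunay edges. This
definition does not depend on any tie-breaking for cospherical points. It is
also stable under small perturbations, so a neighborly set can always be put in
general position with an arbitrarily small change of its spread. We write
\[
\Delta(n):=\inf\{\text{spread of }P \mid P\subset\R^3
\text{ neighborly},\ |P|=n\}.
\]
Evenly spaced points on a single turn of a helix are
neighborly~\cite{e-nice,ek-neighborly}. If the pitch of the helix tends to zero,
the points approach a regular $n$-gon, which gives $\Delta(n)\leq n/\pi+O(1)$.
Among the open problems of~\cite{e-dense}, Erickson asked for the value of
$\Delta(n)$ and conjectured that it is $n/\pi-o(n)$.

The constant $\pi$ is the length of a circle divided by its diameter. To improve
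on it, one would like to sample a longer curve of the same diameter. No convex
curve in the plane is long enough. Adding a second curve to the circle is
delicate, because every new point has to become adjacent to all old points
without destroying any edge between them.

\paragraph{Contributions.}
We show that a second curve can nevertheless be added, and that
\[
\Delta(n)\leq \frac{n}{\Lambda}+O(1)
\qquad\text{with}\qquad
\Lambda:=\pi+\frac{2\pi}{3\sqrt3}=4.3507\ldots
\]
This disproves the conjecture and lowers the leading constant from
$0.318\ldots$ to $0.229\ldots$ (Theorem~\ref{thm:main}).

The underlying shape is easy to describe. Take a horizontal circle, and erect a
vertical equilateral triangle over one of its diameters. From one end of that
diameter, draw the circular arc that starts horizontally towards the center and
ends at the apex of the triangle. The circle and the arc together have the same
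diameter as the circle alone. We prove that every finite subset of this shape,
with the two ends of the arc excluded, becomes neighborly after an arbitrarily
small perturbation.

The shape belongs to a family of inverted images of a line and a ray, and we
show that $\Lambda$ is the best constant in this family. Other members of the
family are arbitrarily flat, as the helix is, and still yield a spread below
$n/4.25$. We do not determine $\Delta(n)$, and we prove no new lower bound.

\paragraph{Related work.}
Neighborly sets in $\R^3$ go back to Dewdney and Vranch~\cite{dv-convex}, who
placed the points on the moment curve. The helix was analyzed by
Erickson~\cite{e-nice} and by Erickson and Kim~\cite{ek-neighborly}. To our
knowledge, it gave the best previous upper bound on $\Delta(n)$. The bound
of~\cite{e-dense} quoted above implies $\Delta(n)=\Omega(n^{2/3})$. Delaunay
triangulations of maximal size in higher dimensions were constructed by
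Seidel~\cite{s-exact} and by Gonska and Padrol~\cite{gp-neighborly}, without
regard to the spread.

Our proof combines three classical ideas. Points on two skew lines are a
standard example of a Delaunay triangulation of quadratic size; see the
discussion of quadratic examples in~\cite{e-nice}. The use of inversions for
Voronoi diagrams is due to Brown~\cite{b-voronoi}. Finally, squares of quadratic
polynomials certify the edges of cyclic polytopes~\cite{g-neighborly}. What we
add is a choice of the center of inversion for which a whole line and a ray of
the other line keep their empty spheres, while their images fit into a small
diameter.

\section{The continuous case}
\label{sec:continuous}

We write $x=(x_1,x_2,x_3)$ for a point of $\R^3$ and $e_1,e_2,e_3$ for the
standard basis. In this section, we construct the curves on which the points
will be placed.

\paragraph{Inversion and certificates.}
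The \emph{inversion} $\iota(x):=x/\|x\|^2$ is an involution of
$\R^3\setminus\{0\}$ that satisfies
\begin{equation}
\label{eq:distance}
\|\iota(x)-\iota(y)\|=\frac{\|x-y\|}{\|x\|\,\|y\|}.
\end{equation}
A \emph{spherical function} is a function of the form
$G(x)=\alpha\|x\|^2+\ip{b}{x}+\gamma$ with $\alpha,\gamma\in\R$ and $b\in\R^3$.
We do not restrict the sign of $\alpha$, so the spherical functions form a
vector space that contains the affine functions.

\begin{definition}
Let $Y\subset\R^3\setminus\{0\}$ be finite and let $p,q\in Y$ be distinct. A
\emph{certificate} for $\{p,q\}$ in $Y$ is a spherical function that vanishes at
$p$ and $q$, and that is positive at the origin and at all other points of $Y$.
\end{definition}

The origin plays the role of the point at infinity after the inversion.
Positivity at the origin therefore ensures that the empty side of the inverted
sphere is its inside.

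\begin{lemma}[Inversion lemma]
\label{lem:inversion}
If every pair in $Y$ has a certificate, then $\iota(Y)$ is neighborly.
\end{lemma}
\begin{proof}
Let $G(x)=\alpha\|x\|^2+\ip{b}{x}+\gamma$ be a certificate for $\{p,q\}$, and
set
\[
H(x):=\gamma\|x\|^2+\ip{b}{x}+\alpha .
\]
For $x\neq0$, we have $H(x)=\|x\|^2\,G(\iota(x))$. Thus $H$ vanishes at
$\iota(p)$ and $\iota(q)$ and is positive on the rest of $\iota(Y)$. Since
$\gamma=G(0)>0$, we can write $H(x)=\gamma(\|x-c\|^2-\rho)$, and $\rho>0$
because $H$ has two distinct zeros. The sphere with center $c$ and radius
$\sqrt\rho$ shows that $\iota(p)$ and $\iota(q)$ form a Delaunay edge.
\end{proof}

\paragraph{A line and a ray.}
We fix the line $L$ parameterized by
\[
\ell(t):=(1,t,0),\qquad t\in\R .
\]
Next, let $a=(a_1,a_2,h)$ be a point with $h>0$, and let $u=(u_1,u_2,0)$ be a
unit vector with $u_1>0$. They define the open ray $R$ parameterized by
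\[
r(s):=a+su,\qquad s>0,
\]
whose supporting line is skew to $L$.

\begin{definition}
The ray $R$ is \emph{admissible} if $2u_1\ip{a}{u}\geq1$.
\end{definition}

For any two points, one on $L$ and one on $R$, there is a sphere that touches
$L$ and $R$ in these points. Admissibility keeps the origin outside of all these
spheres.

\begin{lemma}[Tangent sphere lemma]
\label{lem:tangent}
Let $R$ be admissible, $t_0\in\R$ and $s_0>0$. There is a spherical function $G$
with $G(0)>0$ such that, for all $t\in\R$ and $s>0$,
\[
G(\ell(t))=(t-t_0)^2\qquad\text{and}\qquad G(r(s))=(s-s_0)^2 .
\]
\end{lemma}
\begin{proof}
We choose a center $c$ with
\[
c_1:=\frac{\ip{a}{u}+s_0-t_0u_2}{u_1},\qquad c_2:=t_0 .
\]
For every value of $c_3$, the vector $c-\ell(t_0)$ is orthogonal to $L$, and
$c-r(s_0)$ is orthogonal to $u$. The difference
$\|c-\ell(t_0)\|^2-\|c-r(s_0)\|^2$ is an affine function of $c_3$ with slope
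$2h\neq0$, and we choose $c_3$ such that it vanishes. Set
\[
G(x):=\|x-c\|^2-\|\ell(t_0)-c\|^2 .
\]
The two identities follow from the Pythagorean Theorem. Moreover, using
$u_1^2+u_2^2=1$,
\begin{align*}
G(0)&=2\ip{c}{\ell(t_0)}-\|\ell(t_0)\|^2=2c_1+t_0^2-1\\
&=\Bigl(t_0-\frac{u_2}{u_1}\Bigr)^2+\frac{2u_1\ip{a}{u}-1}{u_1^2}
+\frac{2s_0}{u_1}.
\end{align*}
The first two terms are nonnegative and the last one is positive.
\end{proof}

\paragraph{The inverted shape.}
The image $C:=\iota(L)$ is the circle in the plane $x_3=0$ that has the segment
from $0$ to $e_1$ as a diameter, with the origin removed. Its length is $\pi$.
The image $A:=\iota(R)$ is an open circular arc with endpoints $\iota(a)$ and
$0$. We set
\[
\Gamma_R:=C\cup A .
\]
Let $\theta$ be the angle between $a$ and $u$. For an admissible ray, we have
$0<\theta<\pi/2$ because $h>0$ and $\ip{a}{u}>0$. By~\eqref{eq:distance}, the
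inversion scales lengths at $x$ by $1/\|x\|^2$. Therefore,
\begin{equation}
\label{eq:length}
\len(\Gamma_R)
=\pi+\int_0^\infty\frac{ds}{(s+\|a\|\cos\theta)^2+\|a\|^2\sin^2\theta}
=\pi+\frac{\theta}{\|a\|\sin\theta}.
\end{equation}

\section{The discrete case}
\label{sec:discrete}

Throughout this section, $R$ is a fixed admissible ray. Large subsets of
$\Gamma_R$ are not neighborly, because they contain many cocircular points. We
first resolve this degeneracy and then choose the points.

\paragraph{Perturbation.}
It suffices to construct certificates up to errors that vanish in the limit. The
proof of the following statement is a linear interpolation, and it is given in
Appendix~\ref{app:proofs}.

\begin{lemma}[Correction lemma]
\label{lem:correction}
Let $Y\subset\R^3\setminus\{0\}$ be finite, and let
$Y_\eps=\{y_\eps\mid y\in Y\}$, where $y_\eps\to y$ as $\eps\to0^+$. Let
$p,q\in Y$ be distinct, and let $G_\eps$ be spherical functions such that
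\begin{itemize}
\item $G_\eps(p_\eps)$ and $G_\eps(q_\eps)$ tend to $0$, and
\item $G_\eps(0)$ and each $G_\eps(y_\eps)$ with $y\in Y\setminus\{p,q\}$ have a
limit in $(0,\infty]$.
\end{itemize}
Then $\{p_\eps,q_\eps\}$ has a certificate in $Y_\eps$ for all sufficiently small
$\eps>0$.
\end{lemma}

Let $v:=(-u_2,u_1,0)$, so that $u,v,e_3$ is an orthonormal basis. For $\eps>0$,
we bend the line and the ray into the curves
\begin{align*}
\ell_\eps(t)&:=\ell(t)+\eps^2t^3\,e_1+(\eps^4t^4-\eps)\,e_3,\\
r_\eps(s)&:=r(s)+\eps^2s^3\,v-\eps^4s^4\,e_3 .
\end{align*}
The cubic and quartic terms allow a spherical function to imitate any polynomial
of degree four along one curve. The quartic terms bend the two curves away from
each other. The shift by $-\eps e_3$ moves the first curve below the origin.

\begin{theorem}[Perturbation Theorem]
\label{thm:perturbation}
Every finite subset of $\Gamma_R$ can be made neighborly by moving its points by
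arbitrarily small amounts.
\end{theorem}
\begin{proof}
Write the subset as $\iota(Y)$, where $Y=\ell(T)\cup r(S)$ for finite sets
$T\subset\R$ and $S\subset(0,\infty)$. Let
$Y_\eps:=\ell_\eps(T)\cup r_\eps(S)$. The points of $\iota(Y_\eps)$ converge to
those of $\iota(Y)$ as $\eps\to0^+$. There are only finitely many pairs, so by
the Inversion Lemma it is enough to verify the assumptions of the Correction
Lemma for each pair. All asymptotic estimates below refer to fixed $S$ and $T$.

\emph{One point on each curve.} For $\ell(t_0)$ and $r(s_0)$, we let $G_\eps$ be
the function $G$ of the Tangent Sphere Lemma, independently of $\eps$. It is
positive at the origin. Its values on $Y_\eps$ converge to $(t-t_0)^2$ for
$t\in T$ and to $(s-s_0)^2$ for $s\in S$. These limits are zero for the two
chosen points and positive for all others.

\emph{Two points on the line.} For distinct $t_0,t_1\in T$, write
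\[
f(t):=(t-t_0)^2(t-t_1)^2=t^4+f_3t^3+f_2t^2+f_1t+f_0
\]
and consider the spherical function
\[
G_\eps(x):=\frac{x_3+\eps}{\eps^4}+f_3\,\frac{x_1-1}{\eps^2}
+f_2\|x-e_1\|^2+f_1x_2+f_0 .
\]
For $t\in T$ and $s\in S$, substitution gives
\begin{align*}
G_\eps(\ell_\eps(t))&=f(t)+O(\eps^2),\\
G_\eps(r_\eps(s))&=h\eps^{-4}+O(\eps^{-3}),\\
G_\eps(0)&=\eps^{-3}+O(\eps^{-2}).
\end{align*}
The first value tends to $f(t)$, which is zero for $t\in\{t_0,t_1\}$ and
positive otherwise. The other two values tend to $+\infty$.

\emph{Two points on the ray.} For distinct $s_0,s_1\in S$, write
\[
g(s):=(s-s_0)^2(s-s_1)^2=s^4+g_3s^3+g_2s^2+g_1s+g_0
\]
and consider
\[
G_\eps(x):=\frac{h-x_3}{\eps^4}+g_3\,\frac{\ip{x-a}{v}}{\eps^2}
+g_2\|x-a\|^2+g_1\ip{x-a}{u}+g_0 .
\]
Then $G_\eps(r_\eps(s))=g(s)+O(\eps^4)$ for $s\in S$, and $g(s)$ is zero for
$s\in\{s_0,s_1\}$ and positive otherwise. At the origin and at $\ell_\eps(t)$
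for $t\in T$, the value is $h\eps^{-4}+O(\eps^{-3})$, which tends to $+\infty$.
\end{proof}

\paragraph{Sampling.}
We distribute the points evenly along the circle and the arc. The two curves
come close to each other only near the origin, where they meet at a positive
angle. This costs a constant number of points; the details are in
Appendix~\ref{app:proofs}.

\begin{lemma}
\label{lem:sampling}
There is a constant $K$, depending only on $R$, such that for all sufficiently
large $n$, the set $\Gamma_R$ contains $n$ points with pairwise distances at
least $\len(\Gamma_R)/(n+K)$.
\end{lemma}

The spread of $n$ distinct points depends continuously on the points. Applying
the Perturbation Theorem to the sample of Lemma~\ref{lem:sampling}, we obtain
the following bound.

\begin{theorem}
\label{thm:spread}
Let $R$ be admissible. For all sufficiently large $n$, every neighborhood of
$\Gamma_R$ contains a neighborly set of $n$ points whose spread is at most
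\[
\frac{\diam(\Gamma_R)}{\len(\Gamma_R)}\,n+O(1),
\]
where the additive constant depends only on $R$.
\end{theorem}

\section{Choosing the ray}
\label{sec:ray}

It remains to find a ray for which $\Gamma_R$ is long compared to its diameter.

\paragraph{The equilateral arc.}
The shape from the introduction is given by
\[
a=\Bigl(\frac12,0,\frac{\sqrt3}{2}\Bigr),\qquad u=e_1 .
\]
This ray is admissible because $2u_1\ip{a}{u}=1$. We have $\|a\|=1$ and
$\theta=\pi/3$, so~\eqref{eq:length} yields
$\len(\Gamma_R)=\pi+2\pi/(3\sqrt3)=\Lambda$.

\begin{lemma}[Diameter lemma]
\label{lem:diameter}
For this ray, $\diam(\Gamma_R)=1$.
\end{lemma}
\begin{proof}
The circle $C$ has diameter $1$. For the other pairs, it suffices
by~\eqref{eq:distance} to show that $\|x-y\|\leq\|x\|\,\|y\|$ for
$x\in L\cup R$ and $y\in R$. Note that $\|r(s)\|^2=s^2+s+1$, so $\|r(s)\|$ is at
least $1$ and at least $s$. For $0<s'<s$, this gives
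\[
\|r(s)-r(s')\|\leq s\leq\|r(s)\|\,\|r(s')\| .
\]
For one point on $L$ and one on $R$, we get
\begin{align*}
\|\ell(t)-r(s)\|^2=s^2-s+1+t^2&\leq\|r(s)\|^2+t^2\\
&\leq(1+t^2)\|r(s)\|^2=\|\ell(t)\|^2\|r(s)\|^2.\qedhere
\end{align*}
\end{proof}

Together with Theorem~\ref{thm:spread}, this proves our main result.

\begin{theorem}
\label{thm:main}
There are neighborly sets of $n$ points in $\R^3$ with spread at most
$n/\Lambda+O(1)$, where $\Lambda=\pi\bigl(1+\frac{2}{3\sqrt3}\bigr)$. In
particular, $\limsup_{n\to\infty}\Delta(n)/n<1/\pi$, and Erickson's conjecture
is false.
\end{theorem}

The construction cannot be improved by a different choice of the ray. The proof
is an optimization in one variable; see Appendix~\ref{app:proofs}.

\begin{lemma}
\label{lem:optimal}
Every admissible ray satisfies $\len(\Gamma_R)\leq\Lambda\diam(\Gamma_R)$.
\end{lemma}

\paragraph{Flat examples.}
The helix is almost planar, whereas the equilateral arc reaches a height
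comparable to the diameter. This difference is not the reason why the conjecture
fails: the arc can also be laid almost flat across the disk.

\begin{theorem}
\label{thm:flat}
For every $\eta>0$ and all sufficiently large $n$, there is a neighborly set $P$
of $n$ points with spread less than $n/4.25$ that lies within distance
$\eta\diam(P)$ of a plane.
\end{theorem}
\begin{proof}
Take $a=(1,0,h)$ and $u=(1,1,0)/\sqrt2$. This ray is admissible for every $h>0$.
As $h\to0$, we have $\|a\|\to1$ and $\theta\to\pi/4$, so by~\eqref{eq:length},
\[
\len(\Gamma_R)\to\pi+\frac{\pi}{2\sqrt2}>4.252 .
\]
Let $x\in R$ and $x':=x-he_3$. The point $x'$ lies in the half-plane given by
$x_3=0$ and $x_1\geq1$, which $\iota$ maps into the closed disk bounded by $C$.
Both $x$ and $x'$ have norm at least $1$, so $\|\iota(x)-\iota(x')\|\leq h$
by~\eqref{eq:distance}. Hence $\Gamma_R$ lies within distance $h$ of that disk,
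and $\diam(\Gamma_R)\leq1+2h$.

We fix $h<\eta/4$ so small that $\len(\Gamma_R)>4.251\diam(\Gamma_R)$. The sample
constructed in Lemma~\ref{lem:sampling} contains a regular polygon inscribed in
$C$, so its diameter exceeds $1/2$. For large $n$, a sufficiently small
neighborly perturbation of it has spread less than $n/4.25$, has diameter at
least $1/2$, and lies within distance $2h$ of the plane $x_3=0$.
\end{proof}

\section{Conclusion}

A single turn of a helix does not minimize the spread among neighborly sets, not
even among those that are almost planar. The value of $\Delta(n)$ remains open.
Lemma~\ref{lem:optimal} concerns only our family of shapes, and we do not claim
that $\Lambda$ is the right constant in general.

Our argument separates the problem into two parts. One has to find a union of
curves whose finite subsets can all be perturbed into neighborly position, and
then compare its length with its diameter. Which unions of curves have this
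property? In particular, can non-circular curves, or more than two circular
arcs, give a ratio larger than $\Lambda$?

Finally, our perturbation is chosen after the number of points, and the
resulting sets are close to degenerate. It would be interesting to know how the
minimum spread grows if all Delaunay edges have to survive perturbations of a
prescribed size.

\appendix

\section{Missing proofs}
\label{app:proofs}

\paragraph{Proof of Lemma~\ref{lem:correction}.}
For small $\eps$, the points $y_\eps$ are distinct and nonzero. The affine
function
\[
F_\eps(x):=G_\eps(p_\eps)+\bigl(G_\eps(q_\eps)-G_\eps(p_\eps)\bigr)\,
\frac{\ip{x-p_\eps}{q_\eps-p_\eps}}{\|q_\eps-p_\eps\|^2}
\]
agrees with $G_\eps$ at $p_\eps$ and $q_\eps$. The denominator converges to
$\|q-p\|^2>0$, so by the first assumption, $F_\eps$ tends to zero uniformly on
bounded sets. The spherical function $G_\eps-F_\eps$ vanishes at $p_\eps$ and
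$q_\eps$. By the second assumption, its finitely many values at the origin and
at the other points of $Y_\eps$ are all positive once $\eps$ is small enough.
\qed

\paragraph{Proof of Lemma~\ref{lem:sampling}.}
All constants in this proof depend only on $R$. Taking the components of
$\ell(t)-r(s)$ along $e_3$ and $v$, we find
\[
\|\ell(t)-r(s)\|^2\geq h^2+\ip{\ell(t)-a}{v}^2 .
\]
The right-hand side is a quadratic polynomial in $t$ that is positive everywhere
and has leading coefficient $u_1^2>0$. It is therefore at least
$\kappa^2(1+t^2)=\kappa^2\|\ell(t)\|^2$ for some constant $\kappa>0$.
By~\eqref{eq:distance}, every point $x\in A$ has distance at least $\kappa\|x\|$
from $C$.

Let $\delta>0$ be small. On a fixed circle, a chord of length $\delta$ cuts off
an arc of length $\delta+O(\delta^3)$. We can thus inscribe in $C$ a regular
polygon with $\pi/\delta-O(1)$ vertices and side length at least $\delta$,
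rotated so that it avoids the origin.

Since $\ip{a}{u}>0$, the norm $\|r(s)\|$ increases with $s$. Hence the distance
to the endpoint $0$ is monotone along $A$, and $A$ is at most a half circle. The
points $x\in A$ with $\|x\|<\delta/\kappa$ form a sub-arc of length $O(\delta)$,
which we discard. On the rest of $A$, we place $\len(A)/\delta-O(1)$ points with
consecutive distances $\delta$. They have distance at least $\delta$ from each
other and from $C$.

Altogether, we have at least $\len(\Gamma_R)/\delta-K$ points with pairwise
distances at least $\delta$, for a constant $K$. We choose
$\delta:=\len(\Gamma_R)/(n+K)$, which gives at least $n$ points. For large $n$,
the polygon has fewer than $n$ vertices, and we remove any surplus points from
the arc.
\qed

\paragraph{Proof of Lemma~\ref{lem:optimal}.}
Let $m:=1/\|a\|$ be the distance between the endpoints of $A$. Then
$\diam(\Gamma_R)\geq\max\{1,m\}$. Admissibility and $u_1\leq1$ give
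\[
1>\cos\theta=m\ip{a}{u}\geq\frac m2 .
\]
Hence $m=2\cos\varphi$ for some $\varphi\in[\theta,\pi/2)$. Since
$\theta/\sin\theta$ is increasing on $(0,\pi/2)$, equation~\eqref{eq:length}
yields
\[
\len(\Gamma_R)\leq\pi+\frac{m\varphi}{\sin\varphi}=\pi+2\varphi\cot\varphi .
\]
If $\varphi\geq\pi/3$, we use $\diam(\Gamma_R)\geq1$. The function
$\varphi\cot\varphi$ is decreasing on $(0,\pi/2)$, so the ratio of length and
diameter is at most $\pi+\frac{2\pi}{3}\cot\frac\pi3=\Lambda$. If
$\varphi\leq\pi/3$, we use $\diam(\Gamma_R)\geq m$ and obtain
\[
\frac{\len(\Gamma_R)}{\diam(\Gamma_R)}
\leq\frac{\pi}{2\cos\varphi}+\frac{\varphi}{\sin\varphi}.
\]
Both terms are increasing in $\varphi$, and their sum at $\varphi=\pi/3$ is
$\Lambda$.
\qed

\end{document}
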